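\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\F}[1]{\|#1\|_{\mathrm F}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\spn}{span}

\title{The Optimal Dependence on Accuracy in\\ Distributed Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A matrix $A=\sum_{i=1}^s A_i\in\R^{m\times n}$ is shared among $s$ machines, which must agree on an $m\times k$ orthonormal $U$ with
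$\F{A-UU\T A}^2\le(1+\eps)\F{A-A_k}^2$.
The protocol of Boutsidis, Woodruff and Zhong (STOC 2016) communicates $O(skm+sk^2/\eps^4)$ words, while the known lower bound in terms of $\eps$ is $\Omega(1/\eps^2)$ bits. We prove the following.
\begin{enumerate}
\item Five rounds and $O(skm+sk^2/\eps^2)$ words suffice.
\item If $k\le 0.99m$ and $n\ge k/\eps^2$, then $\Omega(skm+sk^2/\eps^2)$ bits are necessary, for any number of rounds.
\item For every $1\le k<m$, and $n\ge k/\eps^2$, the complexity is $skm+sk\min(k,m-k)/\eps^2$ up to logarithmic factors.
\item In the column partition model, $O(skm)$ words suffice when $m\ge k/\eps^2$, but not in general: for $k=s=2-1+0$ replaced by $k=1$, $s=2$ and $\eps\approx m^{-5/3}$, one needs $\Omega(m^{4/3})$ bits.
\end{enumerate}
\end{abstract}

\section{Introduction}
When a data matrix is spread over a cluster, the cost of Principal Component Analysis (PCA) is often dominated by what the machines send to each other. Two models are standard. In the \emph{arbitrary partition model}, machine $i$ holds $A_i\in\R^{m\times n}$ and $A=\sum_iA_i$. In its special case, the \emph{column partition model}, each machine holds some of the columns of $A$. In both, the machines talk only to a central server, and all must output the same orthonormal $U\in\R^{m\times k}$ with
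\begin{equation}\label{eq:goal}
\F{A-UU\T A}^2\le(1+\eps)\F{A-A_k}^2,
\end{equation}
where $A_k$ is a best rank-$k$ approximation to $A$.

Boutsidis, Woodruff and Zhong~\cite{BWZ} showed that $O(skm)+s\cdot\poly(k/\eps)$ words suffice, and that the first term is necessary when $k\le0.99m$. The second term comes from a sketch with $\Theta(k^2/\eps^4)$ entries, which dominates unless $m\gtrsim k/\eps^4$. The known lower bound on it is $\Omega(1/\eps^2)$ bits~\cite{WZ}, with no growth in $k$ or $s$. This paper determines that term.

\subsection{Our Results}
Throughout, $s\ge2$, $1\le k<m\le n$, $0<\eps\le1$, and $j=\min(k,m-k)$. A word has $O(\log(smn/\eps))$ bits.

\begin{theorem}[Restatement of Theorems~\ref{thm:upper}, \ref{thm:corner} and~\ref{thm:lower}]\label{thm:main}
In the arbitrary partition model:
\begin{enumerate}
\item[(i)] There is a five-round protocol that achieves \eqref{eq:goal} with probability $0.9$ using $O(skm+sk^2/\eps^2)$ words.
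\item[(ii)] If $m<2k$, there is also a protocol using $O(skm+sjk\eps^{-2}\log^4(m/\eps))$ words.
\item[(iii)] Every protocol that achieves \eqref{eq:goal} with probability $2/3$ communicates $\Omega(skm+sj\min(n,k/\eps^2))$ bits, even if only the server has to output $U$.
\end{enumerate}
\end{theorem}

So for $n\ge k/\eps^2$ the complexity is $\tilde\Theta(skm+sjk/\eps^2)$ for all $s,k,m,\eps$. In the range $k\le0.99m$, the only gap is the word size. In particular, up to logarithms, no better bound in terms of $s,k,m,\eps$ alone is possible.

\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l}
 & Upper bound (words) & Lower bound (bits)\\\hline
\cite{KVW} & $O(skm/\eps+sk^2/\eps^4)$ & $\Omega(skm)$\\
\cite{BWZ,WZ} & $O(skm+sk^2/\eps^4)$ & $\Omega(skm\log(skm)+1/\eps^2)$\\
Theorem~\ref{thm:main} & $O(skm+sk^2/\eps^2)$ & $\Omega(skm+sk^2/\eps^2)$
\end{tabular}
\caption{The arbitrary partition model, for $k\le0.99m$ and large $n$.}
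\end{table}

One might guess that (iii) is also tight for small $n$, and that $\tilde O(skm)$ words always suffice in the column partition model. Both guesses are false.

\begin{theorem}[Proved in Section~\ref{sec:small}]\label{thm:small}
Let $k=1$. There are constants $c,C>0$ such that:
\begin{enumerate}
\item[(i)] If $m\ge C\log^3n$ and $\eps\le c\,m^{-7/6}n^{-1/2}$, the arbitrary partition model requires $\Omega(snm^{1/3})$ bits.
\item[(ii)] If $n=2m$ and $\eps\le c\,m^{-5/3}$, the column partition model with two machines requires $\Omega(m^{4/3})$ bits.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine the complexity in the arbitrary partition model for $n<k/\eps^2$, nor in the column partition model for $m<k/\eps^2$.
\end{remark}

\begin{remark}
The protocol of Theorem~\ref{thm:main}(i) takes only linear measurements. It is therefore a five-pass turnstile streaming algorithm with $O(km+k^2/\eps^2)$ words of space, not counting random bits. Our two-party bound shows that $p$ passes require $\Omega(jk/(p\eps^2))$ bits when $n\ge k/\eps^2$.
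\end{remark}

\subsection{Technical Overview}
\paragraph{Upper bounds.}
Suppose that about $r$ squared singular values are comparable to the $(k+1)$-st. An oblivious sketch has to prepare for all values of $r$ at once. We first estimate $r$, and show that a sketch $B$ of dimension $N\approx k^2/(\eps^2r)$ is then accurate enough. The matrix $B$ is still too large to send. However, a second sketch of dimension only $O(k/\eps)$ locates an $O(r)$-dimensional subspace that nearly contains the top $k$ singular vectors of $B$. So crude a sketch suffices because the loss is quadratic in the angle to this subspace. The server then learns the restriction of $B$ to the subspace, which takes $O(rN)=O(k^2/\eps^2)$ numbers. When $k$ is close to $m$, we instead find the $m-k$ directions to discard, one at a time.

\paragraph{Lower bounds.}
Alice and Bob hold Gaussian matrices $X,Y$ with about $k/\eps^2$ columns. A solution to PCA yields a contraction that correlates with $XY\T$. An entropy argument shows that a short conversation reveals too little about $XY\T$ for this to happen. Additive secret sharing then supplies the factor $s$.

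\subsection{Road Map}
Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:upper} and~\ref{sec:corner} give the two protocols. Section~\ref{sec:lower} proves the lower bounds.

\section{Related Work}\label{sec:related}
The arbitrary partition model is due to Kannan, Vempala and Woodruff~\cite{KVW}. The first and last steps of our main protocol follow~\cite{BWZ}: sketch on both sides, and at the end multiply $A$ by the right singular vectors found. That work builds on the projection-cost preserving sketches of~\cite{CEMMP}, and uses two rounds where we use five. Running the Krylov method of~\cite{BCW} on its sketch would give an additive term of $\tilde O(sk^2/\eps^{7/3})$ real numbers. The related task of estimating $\F{A-A_k}$ from a single bilinear sketch needs size $\Omega(k^2/\eps^4)$~\cite{LLW24}.

In the column partition model, Huang, Lin, Zhang and Zhang~\cite{HLZZ} obtain $\tilde O(skm+\sqrt s\,k\eps^{-1}\min(m,k/\eps^2))$. This has a better dependence on $s$ than our bound and a worse dependence on $\eps$. Ghadiri et al.~\cite{GLPSWY} avoid the product $skm$ in that model when only the server needs the answer.

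Lemma~\ref{lem:var} is the infinitesimal form of an inequality of Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS}; we give a short direct proof. One-way lower bounds for matrix products appear in~\cite{CW}, and communication bounds for statistical cross-covariance estimation in~\cite{RYA}. Lemma~\ref{lem:sym} uses the symmetrization method of~\cite{PVZ}; see~\cite{LLW23} for regression lower bounds in this model. The iteration in Section~\ref{sec:corner} is Oja's algorithm, and our analysis of it follows the growth-rate idea of Allen-Zhu and Li~\cite{AL}.

\section{Preliminaries}\label{sec:prelim}
\begin{definition}[Model]
The entries of each $A_i$ are integers of magnitude at most $\Gamma=(smn/\eps)^{c}$, where $c$ is any constant in the upper bounds and a large enough constant in the lower bounds. No assumption is made on $\rank(A)$. The server starts every exchange, and messages are self-delimiting. A machine's replies depend only on its input, the public coins, and the messages on its own link. The cost is the worst-case total communication. A round is a message to each machine followed by its reply; a final broadcast is charged for but is not counted as a round.
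\end{definition}
By Newman's theorem~\cite{New}, the public coins can be removed at the price of $O(s)$ words and an arbitrarily small constant in the error probability.

\paragraph{Notation.}
Let $\lambda_i(B)$ be the $i$-th largest squared singular value of $B$, and $0$ for $i>\rank(B)$. Define
\[
\tau(B)=\sum_{i>k}\lambda_i(B),\qquad h(B)=\sum_{i=k+1}^{2k}\lambda_i(B),\qquad \mu(B)=\frac{h(B)+\eps\,\tau(B)}{k}.
\]
If $\tau(B)>0$, then
\begin{equation}\label{eq:range}
k/2\le\tau(B)/\mu(B)\le k/\eps .
\end{equation}
For an orthogonal projector $P$ of rank $k$, the \emph{excess} is $\Ex_B(P)=\F{B-PB}^2-\tau(B)\ge0$. Thus \eqref{eq:goal} says $\Ex_A(UU\T)\le\eps\tau(A)$. In the upper bounds it suffices to get excess $O(\eps\tau(A))$ and then rescale $\eps$.

For $M\succeq0$, write $\tilde M\approx_{\eta,\mu}M$ if $-\eta(M+\mu I)\preceq\tilde M-M\preceq\eta(M+\mu I)$. This implies
\begin{equation}\label{eq:bilinear}
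|a\T(\tilde M-M)b|\le\eta\sqrt{a\T(M+\mu I)a}\,\sqrt{b\T(M+\mu I)b}\qquad\text{for all }a,b.
\end{equation}
The nuclear norm is $\|\cdot\|_*$, and $\ip{\cdot,\cdot}$ is the trace inner product.

\paragraph{Sign matrices.}
A \emph{sign matrix of width $d$} has $d$ columns and independent uniform entries $\pm1/\sqrt d$. For such a $T$ and fixed $B,y$, expanding the moments gives $\E\,TT\T=I$ and
\begin{equation}\label{eq:second}
\operatorname{Var}\F{BT}^2\le\tfrac2d\F B^4,\qquad \E\|B(TT\T-I)y\|^2\le\tfrac2d\F B^2\|y\|^2 .
\end{equation}

\begin{fact}[Theorem 1 of~\cite{CNW}, for sign matrices]\label{fact:amm}
There is a constant $c_0$ such that if $\|B\|_2\le1$, $\F B^2\le\rho$, $\rho\ge1$, $0<\eta<1$ and $d\ge c_0\rho/\eta^2$, then $\|BTT\T B\T-BB\T\|_2\le\eta$ with probability at least $1-10^{-4}$.
\end{fact}
Applied to an orthonormal basis of the row space of $B$, this shows that width $c_0\rank(B)/\eta^2$ gives $BTT\T B\T\approx_{\eta,0}BB\T$. In that case $T$ is a \emph{subspace embedding}, and $\rank(BT)=\rank(B)$.

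\section{Distributed PCA in the arbitrary partition model}\label{sec:upper}
\subsection{Sketches adapted to the spectrum}
\begin{lemma}\label{lem:sketch}
There are constants $c_1,C_0$ for which the following holds. Let $\tau=\tau(B)>0$ and $\mu=\mu(B)$. Let $T$ be a sign matrix of width $d\ge C_0\tau/\mu$, and put $\eta=\sqrt{c_1\tau/(\mu d)}$. Then $\eta\le1/500$, and with probability at least $0.999$:
\begin{enumerate}
\item[(a)] $BTT\T B\T\approx_{\eta,\mu}BB\T$;
\item[(b)] $\Ex_B(P)\le2\,\Ex_{BT}(P)+8\eta k\mu$ for every rank-$k$ orthogonal projector $P$;
\item[(c)] $\tau(BT)/\tau$ and $\mu(BT)/\mu$ lie in $[0.95,1.05]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=BB\T$ and $\tilde M=BTT\T B\T$. The matrix $(M+\mu I)^{-1/2}B$ has spectral norm at most $1$ and squared Frobenius norm at most $k+\tau/\mu\le3\tau/\mu$. So Fact~\ref{fact:amm} gives (a) with $c_1=3c_0$.

Let $P_*$ be an optimal projector for $B$, and let $Z$ project onto the sum of the ranges of $P$ and $P_*$. Then
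\[
D:=P_*-P=(Z-P)-(Z-P_*)
\]
is a difference of two projectors of rank at most $k$. Since $Z-P_*$ is orthogonal to $P_*$, we have $\tr((Z-P_*)M)\le h(B)\le k\mu$. Since $\tr(DM)=\Ex_B(P)$, we also have $\tr((Z-P)M)\le k\mu+\Ex_B(P)$. Applying (a) to each of the two projectors gives $|\tr(D(\tilde M-M))|\le\eta(\Ex_B(P)+4k\mu)$. Hence
\begin{equation}\label{eq:transfer}
\F{(I-P)BT}^2-\F{(I-P_*)BT}^2=\tr(D\tilde M)\ge(1-\eta)\Ex_B(P)-4\eta k\mu .
\end{equation}
The left side is at most $\Ex_{BT}(P)$, which proves (b).

For large $C_0$, Chebyshev's inequality and \eqref{eq:second} give $\F{(I-P_*)BT}^2\in[0.99\tau,1.01\tau]$ with probability $1-10^{-4}$. So $\tau(BT)\le1.01\tau$. Taking $P$ optimal for $BT$ in \eqref{eq:transfer}, and using $k\mu\le2\tau$, gives $\tau(BT)\ge0.97\tau$. By (a) and the min-max principle, $|\lambda_i(BT)-\lambda_i(B)|\le\eta(\lambda_i(B)+\mu)$. Therefore $|h(BT)-h(B)|\le2\eta k\mu$, and (c) follows.
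\end{proof}

\subsection{Locating the top singular vectors from a small sketch}
The next lemma is deterministic. After squaring, its error is of order $\eta^2\mu$ per vector, whereas Lemma~\ref{lem:sketch}(b) loses $\eta\mu$ per vector.

\begin{lemma}\label{lem:locate}
Let $\mu>0$ and $\eta\le1/400$. Let $B,B_1,F$ satisfy $B_1B_1\T\approx_{\eta,\mu}BB\T$ and $F\T F\approx_{\eta,\mu}B_1\T B_1$. Let $\theta\in[\mu/100,\mu/8]$, and let $V_0$ consist of the right singular vectors of $F$ with squared singular value at least $\theta$. If $u$ is a unit eigenvector of $BB\T$ with eigenvalue $\lambda\ge\mu/2$, then there is $x\in\spn(V_0)$ with
\[
\|x\|^2\le200/\mu\qquad\text{and}\qquad\sqrt\lambda\,\|u-B_1x\|\le48\,\eta\sqrt\mu .
\]
\end{lemma}
\begin{proof}
Write $M=BB\T$, $M_1=B_1B_1\T$, $K_1=B_1\T B_1$ and $K_2=F\T F$. The second hypothesis gives
\begin{align}
\|B_1x\|^2&\ge\tfrac{\theta-\eta\mu}{1+\eta}\|x\|^2\ge\tfrac{\mu}{200}\|x\|^2&&\text{for }x\in\spn(V_0),\label{eq:in}\\
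\|B_1z\|^2&\le\tfrac{\theta+\eta\mu}{1-\eta}\|z\|^2\le\tfrac\mu4\|z\|^2&&\text{for }z\perp\spn(V_0).\label{eq:out}
\end{align}
Let $B_1x$, with $x\in\spn(V_0)$, be the orthogonal projection of $u$ onto $\spn(B_1V_0)$. Then $\|B_1x\|\le1$, and \eqref{eq:in} gives the bound on $\|x\|$. Let $\alpha=\|u-B_1x\|$. We may assume $\alpha>0$, and write $u=B_1x+\alpha y$ with $y$ a unit vector orthogonal to $\spn(B_1V_0)$.

The vector $z=B_1\T y$ is orthogonal to $\spn(V_0)$. By \eqref{eq:out}, $\|z\|^2=y\T B_1z\le\frac12\sqrt\mu\,\|z\|$, so $y\T M_1y=\|z\|^2\le\mu/4$. The first hypothesis then gives $y\T My\le\mu$.

Since $\spn(V_0)$ is invariant under $K_2$, we have $x\T K_2z=0$. Moreover $x\T(K_1+\mu I)x\le201$ and $z\T(K_1+\mu I)z\le\mu^2$. By \eqref{eq:bilinear}, $|x\T K_1z|\le15\eta\mu$. Using \eqref{eq:bilinear} once more,
\[
\lambda\alpha=u\T My=u\T(M-M_1)y+x\T K_1z+\alpha\|z\|^2\le\eta\sqrt{2\mu(\lambda+\mu)}+15\eta\mu+\alpha\mu/4 .
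\]
As $\mu\le2\lambda$, the right side is at most $24\eta\sqrt{\lambda\mu}+\lambda\alpha/2$. The claim follows.
\end{proof}

\subsection{Description of the algorithm}
Let $C$ be a large constant and $d=\lceil Ck/\eps\rceil$. Every matrix named $T$ or $S\T$ below, with or without a subscript, is a fresh sign matrix. To ``obtain'' a linear function of $A$, the server sends the machines whatever they need to evaluate it on their shares, and adds up the replies.

\medskip\noindent{\bf Input:} the shares $A_1,\dots,A_s$, the rank $k$ and the accuracy $\eps$.

\noindent{\bf Algorithm}
\begin{enumerate}
\item Obtain the $d\times d$ matrix $F_0=S_0AT_0$. If $\rank(F_0)<2k$, run the protocol of Lemma~\ref{lem:lowrank} instead. Otherwise set $\hat\tau=\tau(F_0)$, $\hat\mu=\mu(F_0)$ and
\[
N=\lceil Ck^2\hat\mu/(\eps^2\hat\tau)\rceil .
\]
Let $B=SAT$ be of size $N\times N$. Machine $i$ holds the share $SA_iT$, and $B$ is never sent.
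\item Obtain the $d\times d$ matrix $F=S_1BT_1$. Let $V_0$ consist of its right singular vectors with squared singular value at least $\theta=\hat\mu/20$, and let $r$ be their number. Abort if $r>100\hat\tau/\hat\mu$.
\item Obtain $Y=BT_1V_0$. Let $Q$ be an orthonormal basis of $\spn(Y)$.
\item Obtain $W=Q\T B$. Let $V\in\R^{N\times k}$ be orthonormal and maximize $\F{WV}$.
\item Obtain $X=ATV$ and broadcast it. Each machine outputs, by the same rule, an orthonormal $U\in\R^{m\times k}$ whose span contains $\spn(X)$.
\end{enumerate}
The server rounds the entries of $V_0$, $Q$ and $V$ to multiples of $(smn/\eps)^{-c'}$ before sending them, for a large constant $c'$. Every number sent is then an $O(1)$-word integer times a known scalar. The matrices $Y,W,X$ that the server actually holds differ from the displayed expressions by at most $\zeta$ in Frobenius norm, where $\zeta$ is as small an inverse polynomial in $smn/\eps$ as we wish.

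\begin{lemma}[Low rank]\label{lem:lowrank}
If $\rank(A)<2k$, one round and $O(skm+sk^2/\eps^2)$ words give excess $O(\eps\tau(A))$ with probability $0.99$.
\end{lemma}
\begin{proof}
Let $S_2\T$ and $T_2$ have width $O(k)$, and let $T_3$ have width $O(k/\eps^2)$. The server obtains $AT_2$ and $S_2AT_3$ exactly and broadcasts them. Take a full-rank factorization $A=LR$. By subspace embedding, $S_2L$ and $RT_2$ have full rank, so $(S_2AT_2)^\dagger=(RT_2)^\dagger(S_2L)^\dagger$. Every machine can therefore compute
\[
AT_2\,(S_2AT_2)^\dagger\,S_2AT_3=AT_3 .
\]
It outputs the top $k$ left singular vectors of this matrix. Since $AT_3T_3\T A\T\approx_{\eps/2,0}AA\T$, the cost of every projector is preserved within a factor $1\pm\eps/2$.
\end{proof}

\subsection{Main result}
\begin{theorem}\label{thm:upper}
The algorithm communicates $O(skm+sk^2/\eps^2)$ words, and $\Ex_A(UU\T)=O(\eps\tau(A))$ with probability at least $0.98$.
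\end{theorem}
\begin{proof}
\emph{Communication.} By \eqref{eq:range}, $Ck/\eps\le N=O(k/\eps^2)$. By the abort rule, $rN=O(k^2/\eps^2)$. Each machine sends and receives $O(d^2+rN+kN+km)$ words.

\emph{The rank test.} If $\rank(A)<2k$, then $\rank(F_0)<2k$ and Lemma~\ref{lem:lowrank} applies. Assume from now on that $\rho=\rank(A)\ge2k$. Subspace embedding, applied to $A_{2k}$ and then to $((AT_0)_{2k})\T$, gives $\rank(F_0)\ge2k$ with probability $0.999$.

The product of the nonzero $\lambda_i(A)$ is a positive integer, being a sum of principal minors of $AA\T$. Hence $\lambda_1^k\lambda_{k+1}^{\rho-k}\ge1$, and so $\tau(A)\ge\lambda_{k+1}(A)\ge1/\lambda_1(A)\ge1/\poly(smn/\eps)$. (This observation is from~\cite{CW}.) It follows that any error of the form $\zeta\cdot\poly(smn/\eps)$ is at most $\eps\tau(A)$.

\emph{The good event.} Put $B_1=BT_1$. We apply Lemma~\ref{lem:sketch}, to a matrix or its transpose, at each of the six arrows
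\[
A\to AT_0\to F_0,\qquad A\to AT\to B\to B_1\to F .
\]
The widths are large enough by \eqref{eq:range}. All six applications succeed with probability $0.994$. By part (c), the values of $\tau$ for any two of these matrices then agree within a factor $1.4$, and so do the values of $\mu$.

Write $\tau=\tau(B)$ and $\mu=\mu(B)$. We have $\theta\in[\mu/100,\mu/8]$. Also $r\le k+\tau(F)/\theta\le100\hat\tau/\hat\mu$, so there is no abort. By part (a), the hypotheses of Lemma~\ref{lem:locate} hold with some $\eta\le1/400$ satisfying $\eta^2=O(\tau/(\mu d))$. In particular $k\eta^2\mu=O(\eps\tau)$.

\emph{$V$ is good for $B$.} Let $u_i$ be the left singular vectors of $B$, let $\lambda_i=\lambda_i(B)$, and let $J=\{i\le k:\lambda_i\ge\mu/2\}$. If $J\ne\{1,\dots,k\}$, then $h(B)\le k\lambda_k<k\mu/2$, which forces $\eps\tau>k\mu/2$. So in all cases
\[
\sum_{i\le k,\ i\notin J}\lambda_i\le\eps\tau .
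\]
For $i\in J$, Lemma~\ref{lem:locate} gives
$\|(I-QQ\T)u_i\|\le48\eta\sqrt{\mu/\lambda_i}+\zeta\sqrt{200/\mu}$.
Hence
\[
\sum_{i\le k}\lambda_i\|(I-QQ\T)u_i\|^2\le\eps\tau+O(k\eta^2\mu)+O(\zeta^2\F B^2/\mu)=O(\eps\tau).
\]
Let $V_*$ consist of the top $k$ right singular vectors of $B$. By the choice of $V$,
\[
\F{BV}^2\ge\F{Q\T BV}^2\ge\F{Q\T BV_*}^2-\eps\tau=\sum_{i\le k}\lambda_i\|Q\T u_i\|^2-\eps\tau\ge\sum_{i\le k}\lambda_i-O(\eps\tau),
\]
where the term $\eps\tau$ covers the rounding error in $W$. That is, $\Ex_{B\T}(VV\T)=O(\eps\tau)$.

\emph{$U$ is good for $A$.} For a sketch of width $N$, the additive term in Lemma~\ref{lem:sketch}(b) is $O(k\sqrt{\mu\tau/N})=O(\eps\tau)$. Applying (b) to $S\T$ gives $\Ex_{(AT)\T}(VV\T)=O(\eps\tau)$. Next,
\[
\F{(I-UU\T)AT}\le\F{AT-XV\T}\le\F{AT(I-VV\T)}+\zeta ,
\]
so $\Ex_{AT}(UU\T)=O(\eps\tau)$. Applying (b) to $T$ completes the proof.
\end{proof}

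\section{Distributed PCA when $k$ is close to $m$}\label{sec:corner}
Let $m<2k$, so that $j=m-k$. Here the machines' shares of a quantity may be huge even though their sum is small. This causes no difficulty. Suppose a linear function of $A$ is known to have magnitude at most $R\ge1$. Each machine rounds its share to a multiple of $\zeta/s$ and sends that multiple modulo $\lceil5sR/\zeta\rceil$. The server recovers the sum to within $\zeta$, from $O(\log(sR/\zeta))$ bits per machine.

\subsection{Finding one direction}
\begin{lemma}\label{lem:oja}
Suppose that all parties know a matrix $W\in\R^{m\times p}$, $p\le m$, such that $B=W\T A$ has $\|B\|_2\le1$, and a matrix $0\preceq D\preceq I$. Let $H=BB\T-D$ have least eigenvalue $\lambda$. Using $O(sm\eps^{-2}\log^3(m/\eps))$ words, the server can find a unit vector $x$ with $x\T Hx\le\lambda+3\eps$, together with an estimate of $x\T Hx$ accurate to within $\eps$. The failure probability is at most $\eps/(100m)$.
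\end{lemma}
\begin{proof}
Let $\gamma=c\eps/\log m$ for a small constant $c$, and let $L=\lfloor10^{-4}\gamma^{-2}\rfloor$. For $t\le L$ let $H_t=BT_tT_t\T B\T-D$, where the $T_t$ are independent sign matrices of width $m$. Start from a uniformly random unit vector $x_0$, and at step $t$ multiply by $I-\gamma H_t$ and normalize. A step takes two rounds and $O(sm)$ words.

Only the directions of the iterates matter. So, for the analysis, put $\gamma'=\gamma/(1-\gamma\lambda)$ and write
\[
x_t=G_tx_{t-1}+e_t,\qquad G_t=\frac{I-\gamma H_t}{1-\gamma\lambda},\qquad\|e_t\|\le\zeta\|x_{t-1}\| ,
\]
where $e_t$ is the rounding error and $\zeta$ is a small inverse polynomial. We have $\E G_t=I-\gamma'(H-\lambda I)$, which lies between $0$ and $I$. By \eqref{eq:second}, $\E\|(H_t-H)x\|^2\le2\|x\|^2$. With $g(x)=x\T Hx/\|x\|^2-\lambda\ge0$ (and $g(0)=0$), it follows that
\begin{equation}\label{eq:step}
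\E\|G_tx\|^2\le\|x\|^2\exp\bigl(-\gamma'g(x)+2\gamma'^2\bigr).
\end{equation}
Including $e_t$ raises the constant $2$ to at most $3$. Hence $\|x_t\|^2\exp\bigl(\gamma'\sum_{l<t}g(x_l)-3\gamma'^2t\bigr)$ is a supermartingale starting at $1$. Since $3\gamma'^2L\le10^{-3}$, Markov's inequality gives, with probability $0.99$,
\[
\gamma'\sum_{l<L}g(x_l)\le\ln\bigl(101/\|x_L\|^2\bigr).
\]

We now bound $\|x_L\|$ from below. Let $\Phi=G_L\cdots G_1$, and let $u$ be a unit eigenvector of $H$ for $\lambda$. Then $\E\,\Phi\T u=u$, and $\E\|\Phi\T u\|^2\le1.002$ by \eqref{eq:step}. So $\|\Phi\T u\|\ge1/2$ with probability $0.99$. As $x_0$ is independent of $\Phi$, we get $|u\T\Phi x_0|\ge1/(200\sqrt m)$ with probability $0.98$. Each $e_t$ is independent of the later $G$'s, so \eqref{eq:step} also gives $\E\|x_L-\Phi x_0\|\le2L\zeta$. Thus $\|x_L\|\ge1/(400\sqrt m)$ with probability $0.97$.

On both events, the average of $g(x_l)$ over $l<L$ is $O(\gamma\log m)\le\eps/200$. A uniformly random iterate, normalized and rounded, therefore has $g\le\eps$ with probability at least $0.9$.

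Repeat this $O(\log(m/\eps))$ times. For each candidate $x$, estimate $\|B\T x\|^2$ to within $\eps$ by the median of $O(\log(m/\eps))$ values $\|T\T B\T x\|^2$, with $T$ of width $O(\eps^{-2})$. Return the candidate with the least estimate of $x\T Hx$.
\end{proof}

\subsection{Main result}
\begin{theorem}\label{thm:corner}
For $m<2k$, excess $O(\eps\tau(A))$ can be achieved with probability $0.9$ using $O(sk^2+sjk\eps^{-2}\log^4(m/\eps))$ words.
\end{theorem}
\begin{proof}
Let $M=AA\T$. The server obtains and broadcasts $AT$ for a subspace embedding $T$ of width $O(m)$. After scaling, all parties know a matrix $\hat M$ with $\hat M/2\preceq M\preceq\hat M$.

We construct orthonormal vectors $v_1,\dots,v_j$ in turn. Let $\mathcal V$ be the orthogonal complement of $v_1,\dots,v_{l-1}$. By the min-max principle, the minimum of $v\T Mv$ over unit $v\in\mathcal V$ is at most $\lambda_{m-l+1}(A)$. It suffices to attain this minimum within a factor $1+12\eps$. Indeed, if $U$ is a basis of the complement of $v_1,\dots,v_j$, then
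\[
\F{A-UU\T A}^2=\sum_{l\le j} v_l\T Mv_l\le(1+12\eps)\tau(A).
\]

If $v\T\hat Mv=0$ for some unit $v\in\mathcal V$, take $v_l=v$. Otherwise all parties compute a basis $W$ of $\mathcal V$ with $W\T\hat MW=I$. Let $K=W\T MW$ and $D_0=W\T W/\|W\T W\|_2$. Then $I/2\preceq K\preceq I$, and we must approximately minimize the ratio $x\T Kx/x\T D_0x$. Its minimum $\kappa$ lies in $[1/2,1]$, and a top eigenvector of $D_0$ has ratio at most $1$.

Given $z\in[1/2,1]$, apply Lemma~\ref{lem:oja} to $H=K-zD_0$. If the estimate is at most $-\eps$, the vector found has ratio at most $z$. Otherwise the least eigenvalue of $H$ is at least $-5\eps$. A unit minimizer $x_*$ of the ratio satisfies $x_*\T Hx_*=(1-z/\kappa)\,x_*\T Kx_*$, and $x_*\T Kx_*\ge1/2$. So in this case $z\le(1+10\eps)\kappa$.

Binary search with $\lceil\log_2(1/\eps)\rceil$ steps therefore yields a vector $x$ with ratio at most $(1+12\eps)\kappa$. The server broadcasts $x$, unless it is the eigenvector of $D_0$, which everyone already knows. All parties set $v_l=Wx/\|Wx\|$. There are $O(j\log(2/\eps))$ calls to Lemma~\ref{lem:oja}, and a union bound finishes the proof.
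\end{proof}

\section{Lower bounds}\label{sec:lower}
\subsection{From two players to $s$ machines}
In the \emph{two-party problem}, Alice and Bob hold integer matrices $A'$ and $A''$ with entries of magnitude at most $\Gamma_0=\lfloor\Gamma/(101smn)\rfloor$. Bob must output a $U$ satisfying \eqref{eq:goal} for $A=A'+A''$.

\begin{lemma}\label{lem:sym}
Suppose that an $s$-machine protocol uses $b_s$ bits and the server's output is correct with probability $2/3$. Then the two-party problem can be solved with probability $0.64$ on every input, using public coins and at most $100b_s/(s-1)$ bits.
\end{lemma}
\begin{proof}
The players publicly draw a uniform index $i\in\{1,\dots,s-1\}$ and matrices $R_1,\dots,R_{s-1}$ with independent entries uniform in $\{1,\dots,100mn\Gamma_0\}$. Machine $i$ gets $R_i+A'$, every other machine $l<s$ gets $R_l$, and machine $s$ gets $A''-\sum_lR_l$. Alice simulates machine $i$, and Bob simulates everyone else. They stop if the link of machine $i$ would carry more than $100b_s/(s-1)$ bits.

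For each $i$, the inputs are within total variation distance $0.01$ of the tuple $(R_1,\dots,R_{s-1},A-\sum_lR_l)$, whose law does not depend on $i$. Under that law, a random link exceeds the limit with probability at most $0.01$, by Markov's inequality. So the players succeed with probability at least $2/3-0.02$.
\end{proof}

\subsection{What a transcript reveals about a matrix product}
\begin{lemma}\label{lem:var}
Let $x,y$ be independent standard Gaussian vectors in $\R^q$. Let $\Pi$ be a finitely valued random variable such that $x$ and $y$ are independent given $\Pi$, and put $\bar x=\E[x\mid\Pi]$. Then $\E\ip{\bar x,y}^2\le2\,\mathsf H(\Pi)$, where $\mathsf H$ is entropy in nats.
\end{lemma}
\begin{proof}
Let $\Sigma_x,\Sigma_y\succ0$ be the conditional covariances given $\Pi$. By conditional independence,
\[
q=\E\ip{x,y}^2=\E\tr\bigl((\Sigma_x+\bar x\bar x\T)\,\E[yy\T\mid\Pi]\bigr)\ge\E\tr(\Sigma_x\Sigma_y)+\E\ip{\bar x,y}^2 .
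\]
Applying $t\ge1+\ln t$ to the eigenvalues of $\Sigma_x^{1/2}\Sigma_y\Sigma_x^{1/2}$ gives
\[
\tr(\Sigma_x\Sigma_y)\ge q+\ln\det\Sigma_x+\ln\det\Sigma_y .
\]
The Gaussian has the largest differential entropy for a given covariance, so $\E\ln\det\Sigma_x\ge-2I(x;\Pi)$, and likewise for $y$. Finally, $I(x;\Pi)+I(y;\Pi)\le I(x,y;\Pi)\le\mathsf H(\Pi)$, because $x$ and $y$ are independent.
\end{proof}

\begin{lemma}\label{lem:product}
Let Alice hold $X\in\R^{j\times\ell}$ and Bob hold $Y\in\R^{k\times\ell}$, where $j\le k$ and all entries are independent standard Gaussians. Let $\Pi$ be the transcript of a deterministic protocol with at most $b$ bits, and put $\bar X=\E[X\mid\Pi]$. Then $\E\F{\bar XY\T}^2\le2k(b+1)$.
\end{lemma}
\begin{proof}
The inputs that produce a given transcript form a rectangle, so $X$ and $Y$ are independent given $\Pi$. Also $\mathsf H(\Pi)\le b+1$. If $R\in\R^{j\times k}$ has orthonormal rows, then $RY$ is standard Gaussian, and Lemma~\ref{lem:var} gives
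\[
\E\ip{R,\bar XY\T}^2=\E\ip{\bar X,RY}^2\le2(b+1).
\]
Now average over a uniformly random such $R$, using $\E_R\ip{R,G}^2=\F G^2/k$.
\end{proof}

\subsection{Hard instance construction}
Let $C$ be a large constant, and let $c_2>0$ be small in terms of $C$. Put
\[
\ell=\lfloor\min(n/3,\;c_2k/\eps^2)\rfloor,\qquad\beta=C\ell,
\]
and assume $\ell\ge k$. Let $X,Y$ be as in Lemma~\ref{lem:product} and $G=XY\T$. Let $\mathcal G$ be the event that $\|X\|_2^2\le\beta$ and $\|Y\|_2^2\le\beta$. Both norms have mean at most $2\sqrt\ell$, so $\Pr[\neg\mathcal G]\le4/\sqrt C$. On $\mathcal G$, define
\[
A=\begin{pmatrix}X&(\beta I-XX\T)^{1/2}&0\\ Y&0&(\beta I-YY\T)^{1/2}\end{pmatrix},
\qquad\text{so that}\qquad
AA\T=\beta I+\begin{pmatrix}0&G\\ G\T&0\end{pmatrix}.
\]
We pad $A$ with zeros to size $m\times n$; this is possible because $j+k\le m$ and $\ell+j+k\le n$. Alice's share is the first block row and Bob's is the second. A player whose norm condition fails uses the zero matrix.

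The top $k$ eigenvalues of $AA\T$ sum to $k\beta+\|G\|_*$, and $\tau(A)\le j\beta$.

\begin{lemma}\label{lem:nuclear}
$\E\|G\|_*\ge j\sqrt{k\ell}/3$ and $\E\|G\|_*^2\le j^2k\ell$.
\end{lemma}
\begin{proof}
We have $\E\F G^2=jk\ell$ and $\|G\|_*^2\le j\F G^2$, which gives the second bound. Conditioning on $Y$, and using $j\le k\le\ell$,
\[
\E\F{GG\T}^2=j\,\E\F Y^4+j(j+1)\,\E\F{YY\T}^2\le3jk^2\ell^2+6j^2k\ell^2\le9jk^2\ell^2 .
\]
H\"older's inequality gives $\E\F G^2\le(\E\|G\|_*)^{2/3}(\E\F{GG\T}^2)^{1/3}$, and the first bound follows.
\end{proof}

\subsection{Main argument}
\begin{theorem}\label{thm:lower}
Any protocol in which the server's output satisfies \eqref{eq:goal} with probability $2/3$ communicates $\Omega(skm+sj\min(n,k/\eps^2))$ bits.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sym}, it suffices to consider a $b$-bit two-party protocol with success probability $0.6$, and to show $b=\Omega(km+j\min(n,k/\eps^2))$.

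\emph{The term $km$.} If Alice holds a matrix of rank $k$ and Bob holds zero, then Bob must output its column space. So it is enough to exhibit $2^{\Omega(km)}$ distinct column spaces. For $m\ge2k$, use the matrices $\binom{I_k}{Z}$ with $Z\in\{0,1\}^{(m-k)\times k}$.

For $m<2k$, let $p=\lceil k/2\rceil$ and $Z\in\{0,1\}^{p\times p}$. Take the columns $2e_i-e_{i+1}$ for $i<p$, the columns $e_{p+i}-\sum_{l\le p}Z_{il}e_l$ for $i\le p$, and also $e_{2p+1}$ if $k$ is even. Their span meets $\R^{2p}$ in the hyperplane normal to $(1,2,\dots,2^{p-1},a_1,\dots,a_p)$, where $a_i=\sum_lZ_{il}2^{l-1}$. This hyperplane determines $Z$.

\emph{The term $j\min(n,k/\eps^2)$.} If $\ell<k$, this term is $O(km)$. Otherwise the players form the hard instance, scale it by a large enough $\poly(mn/\eps)$, round it to integers, and run the protocol. Let $P=UU\T$. On $\mathcal G$, a correct answer for the rounded matrix satisfies $\Ex_A(P)\le2\eps j\beta$.

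Let $\Theta$ be twice the block of $P$ in the position of $G$. It is a block of the orthogonal matrix $2P-I$, so $\|\Theta\|_2\le1$. Consequently $\F\Theta^2\le j$ and $|\ip{\Theta,G}|\le\|G\|_*$ always hold. On $\mathcal G$ we have $\tr(PAA\T)\le k\beta+\ip{\Theta,G}$, so a correct answer satisfies
\[
\ip{\Theta,G}\ge\|G\|_*-2\eps j\beta .
\]
Averaging over the coins and the inputs,
\[
\E\ip{\Theta,G}\ge0.2\,\E\|G\|_*-1.2\,\E\bigl[\|G\|_*\mathbf 1_{\neg\mathcal G}\bigr]-2\eps j\beta\ge\frac{j\sqrt{k\ell}}{20}.
\]
The last step uses Lemma~\ref{lem:nuclear}, the Cauchy--Schwarz inequality, and $\eps\beta\le C\sqrt{c_2}\sqrt{k\ell}$.

Fix the coins so that this bound still holds. Then $\Theta$ is a function of $(Y,\Pi)$, and $\E[X\mid Y,\Pi]=\bar X$. By Lemma~\ref{lem:product},
\[
\frac{j\sqrt{k\ell}}{20}\le\E\ip{\Theta,\bar XY\T}\le\sqrt j\cdot\sqrt{2k(b+1)} .
\]
Hence $b+1\ge j\ell/800$.
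\end{proof}

\subsection{Few columns, and the column partition model}\label{sec:small}
We use two known results.

\begin{fact}[Gap-Hamming~\cite{CR}]\label{fact:ghd}
Let Alice and Bob hold $x,y\in\{\pm1\}^q$ with $|\ip{x,y}|\ge\sqrt q$. Finding the sign of $\ip{x,y}$ with probability $0.6$ requires $\Omega(q)$ bits.
\end{fact}

\begin{fact}[From Theorem 2 of~\cite{LR}]\label{fact:lr}
There is a constant $C_1$ such that the following holds whenever $m\le n$ and $\delta:=C_1m^{-1/6}n^{-1/2}\le1$. If $G$ is an $m\times n$ standard Gaussian matrix, then $\|G\|_2^2\in(1\pm\delta)(\sqrt m+\sqrt n)^2$ with probability at least $0.99$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume that $m$ is large. Take a Gap-Hamming instance with $q=\lfloor(10\delta)^{-2}\rfloor=\Theta(nm^{1/3})$. From public $m\times n$ Gaussian matrices $G_1,\dots,G_q$, the players form
\[
X=\frac1{\sqrt{2q}}\sum_lx_lG_l,\qquad Y=\frac1{\sqrt{2q}}\sum_ly_lG_l .
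\]
Then $X+Y$ is distributed as $\alpha G$, where $\alpha^2=1+\ip{x,y}/q$ differs from $1$ by at least $10\delta$. By Fact~\ref{fact:lr}, any estimate of $\|X+Y\|_2$ with error at most $\delta\max(\|X+Y\|_2,\sqrt n)$ reveals the sign of $\ip{x,y}$ with probability $0.99$. In what follows, the inputs are scaled and rounded to precision $1/\poly(n)$. This has a negligible effect on the estimates, and the entries stay within the allowed range with probability $0.99$.

(i) Apply the two-party protocol of Lemma~\ref{lem:sym} to $A=X+Y$. A correct output $u$ has
\[
\|u\T A\|^2\ge(1-\eps m)\|A\|_2^2\ge(1-\delta/2)\|A\|_2^2 .
\]
Bob sends $u$ and Alice returns $u\T X$, using $O(n\log n)$ bits in all. Bob now has the required estimate. By Fact~\ref{fact:ghd}, $b_s/s\ge\Omega(nm^{1/3})-O(n\log n)$. This is $\Omega(nm^{1/3})$ when $m\ge C\log^3n$.

(ii) Use the construction above with square matrices of order $p=\lfloor m/2\rfloor$, so that $\delta=C_1p^{-2/3}$. Let $\tilde X=\left(\begin{smallmatrix}0&X\\X\T&0\end{smallmatrix}\right)$, define $\tilde Y$ in the same way, and put $\beta=10\sqrt p$. With probability $0.99$, both $\|X\|_2$ and $\|Y\|_2$ are at most $\beta$. Give the columns of $(\beta I+\tilde X)^{1/2}$ to the first machine and those of $(\beta I+\tilde Y)^{1/2}$ to the second, padding with zeros. Then
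\[
AA\T=2\beta I+\tilde X+\tilde Y,\qquad\lambda_1(A)=2\beta+\|X+Y\|_2,\qquad\tau(A)\le4p\beta .
\]
For a correct output $u$, the value $\|u\T A\|^2-2\beta$ is within $40\eps p^{3/2}\le\delta\sqrt p/2$ of $\|X+Y\|_2$. Alice simulates the first machine and Bob the rest, and they compute this value with $O(m\log m)$ further bits. By Fact~\ref{fact:ghd}, the protocol uses $\Omega(m^{4/3})$ bits.
\end{proof}

\paragraph{Correction to the abstract.} Item 4 should read: in the column partition model, $O(skm)$ words suffice when $m\ge k/\eps^2$, but not in general; for $k=1$, $s=2$ and $\eps\approx m^{-5/3}$, one needs $\Omega(m^{4/3})$ bits.

\end{document}
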